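\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cP{{\mathcal P}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}

\title{The M\'ezard-Parisi equation for matroids at positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Take a system of $2N$ bits whose energy has bounded increments and whose correlation matrix has norm at most $2$ in every external field, and glue its sites along a uniformly random pairing. We prove that the associated cavity equation has a unique solution, and that the replica symmetric formula gives the free energy up to $o(N)$. No locality or monotonicity is assumed, and the constant $2$ is optimal. As a consequence, we determine up to a factor $e^{o(N)}$ the weighted number of solutions to the matroid intersection and matroid parity problems, for arbitrary matroids in random position.
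\end{abstract}

\section{Introduction}

The \emph{cavity method} predicts the behaviour of a large random optimization or counting problem from the solution to a distributional fixed-point equation. The model case is minimum matching in pseudo-dimension $d$. There, the prediction of M\'ezard and Parisi \cite{MP85} is expressed through the equation
\begin{equation}
\label{mp}
X\ \stackrel{d}{=}\ \min_{i\geq1}\{\xi_i-X_i\},
\end{equation}
where the $X_i$ are independent copies of $X$ and $\{\xi_i\}$ is an independent Poisson process of intensity $d\,x^{d-1}$ on $[0,\infty)$. It was confirmed by Aldous \cite{Al01} for $d=1$, and by W\"astlund \cite{Wa12} and Salez \cite{Sa15} for $d>1$. Shkrob \cite{Sh26} recently obtained the free energy of the assignment problem at every temperature and for every $d>0$.

How far does this exactness extend? Salez \cite{Sa13} raised the question and proved that the method correctly counts spanning subgraphs of locally tree-like graphs, when each vertex carries a suitable negatively correlated measure. All of these proofs use two features of the problem: it is locally a tree, and the recursion on that tree is monotone.

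Both features disappear for the classical generalizations of matching, \emph{matroid intersection} and \emph{matroid parity}. A general matroid has no local structure, and its elements can be positively correlated \cite{SW75}. We show that neither feature is needed. A single bound on covariances can replace them.

\paragraph{The model.}
Let $E$ be a set of $2N$ sites, and let $\pi$ be a random pairing of $E$, viewed as an involution without fixed points. We consider two cases.
\begin{itemize}
\item In the \emph{non-bipartite} case, $\pi$ is uniform. Every site has side $s(e)=0$, and $E_0:=E$.
\item In the \emph{bipartite} case, $E$ is split into two sides $E_+,E_-$ of size $N$, and $\pi$ is uniform among the pairings that exchange them. We write $s(e)=\pm$ for $e\in E_\pm$.
\end{itemize}
Independently, the pairs receive \textsc{iid} weights $w_e=w_{\pi(e)}$ with a law $\eta$ on $[-K,K]$. Given a function $F\colon\{0,1\}^E\to\R$, we are interested in the partition function
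\begin{equation}
\label{Z}
Z\ :=\ \sum_{\sigma\in\{0,1\}^E\,:\ \sigma\circ\pi=\sigma}\exp\left(F(\sigma)+\tfrac12\, w\cdot\sigma\right).
\end{equation}
The \emph{unglued} system in an external field $u\in\R^E$ is described by
\[
\psi(u):=\ln\sum_{\sigma\in\{0,1\}^E}e^{F(\sigma)+u\cdot\sigma},\qquad
\mu_u(\sigma):=e^{F(\sigma)+u\cdot\sigma-\psi(u)}.
\]
Let $p(u)$ and $\Sigma_u$ be the mean and covariance matrix of $\mu_u$, and let $D_u$ be the diagonal part of $\Sigma_u$. We call $F$ \emph{$K$-admissible} if
\begin{itemize}
\item[(A1)] changing one coordinate of $\sigma$ changes $F(\sigma)$ by at most $K$;
\item[(A2)] $\Sigma_u\preceq 2D_u$ for every $u\in\R^E$, in the positive semi-definite order.
\end{itemize}

\paragraph{The prediction.}
With $\ell(t):=1/(1+e^{-t})$, the \emph{cavity field} $v_e(u)$ is defined by
\[
p_e(u)\ =\ \ell\big(u_e+v_e(u)\big).
\]
It does not depend on $u_e$, and it lies in $[-K,K]$ by (A1). Let $\rho=(\rho_s)$ be a family of laws on $[-K,K]$, one for each side. Form the random field $U=W+V$, where all the variables $W_f\sim\eta$ and $V_f\sim\rho_{-s(f)}$, $f\in E$, are independent. The \emph{cavity equation} is $T\rho=\rho$, where
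\begin{equation}
\label{T}
(T\rho)_s\ :=\ \textrm{law of }v_e(U),\textrm{ for an independent uniform site }e\in E_s.
\end{equation}
The replica symmetric free energy is
\begin{equation}
\label{P}
\cP(\rho)\ :=\ \EE\,\psi(U)-N\iiint\ln\left(1+e^{t+a+b}\right)\eta(dt)\rho_s(da)\rho_{-s}(db),
\end{equation}
which does not depend on the choice of $s$. Note that (\ref{T}) and (\ref{P}) involve only the unglued system in an independent random field.

There is also a prediction for each individual instance. Let $\Ent$ denote Shannon entropy, and let $h(t)$ be the entropy of the Bernoulli law $b_t$ with mean $t$. For $x\in[0,1]^E$, let $H(x)$ be the maximum of $\Ent(\gamma)+\int F\,d\gamma$ over all laws $\gamma$ on $\{0,1\}^E$ with mean $x$. The \emph{Bethe free energy} is
\begin{equation}
\label{B}
B:=\max_{x\,:\ x\circ\pi=x}\left\{\Phi(x)+\tfrac12\,w\cdot x\right\},\qquad
\Phi(x):=H(x)-\tfrac12\sum_{e\in E}h(x_e).
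\end{equation}
Under (A2), this is a concave program. Our main result is that both predictions are correct, uniformly over all admissible systems.

\begin{theorem}
\label{th:main}
If $F$ is $K$-admissible, then the cavity equation admits a unique solution $\rho$. Moreover,
\[
\EE\left|\ln Z-\cP(\rho)\right|+\EE\left|\ln Z-B\right|\ \leq\ \omega_K(N)\,N,
\]
where $\omega_K(N)$ depends only on $K$ and $N$, and tends to $0$ as $N\to\infty$.
\end{theorem}

Since $K$ is arbitrary, there is no high-temperature restriction. The constant $2$ in (A2) cannot be increased (Proposition \ref{pr:sharp}).

Now let $M$ be a matroid on $E$, and identify $\sigma$ with a subset of $E$. Let $Z_M$ and $B_M$ be given by (\ref{Z}) and (\ref{B}), with $F=0$ on independent sets and $F=-\infty$ elsewhere. Thus $Z_M$ is the weighted number of independent unions of pairs, that is, of solutions to the matroid parity problem. In the bipartite case with $M=M_+\oplus M_-$, it is the weighted number of common independent sets of two matroids whose ground sets are identified at random. For $0<q\leq1$, set
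\[
F_q(\sigma):=(|\sigma|-\rk\sigma)\ln q,\qquad K_q:=\max\{K,\ln(1/q)\}.
\]

\begin{theorem}
\label{th:matroid}
For every matroid $M$ and every $q\in(0,1]$, the function $F_q$ is $K_q$-admissible. If $\cP_q$ denotes the value of (\ref{P}) at the solution to its cavity equation, then
\[
\EE\left|\ln Z_M-\cP_q\right|\ \leq\ \left(qe^K+\omega_{K_q}(N)\right)N.
\]
Moreover, $\EE\left|\ln Z_M-B_M\right|=o(N)$, uniformly in $M$ and $\eta$ for fixed $K$.
\end{theorem}

For matroids with a transitive symmetry group and no weights, the answer is completely explicit (Corollary \ref{co:transitive}).

\paragraph{Remark 1.}
To see the connection with (\ref{mp}), let $M$ be a partition matroid allowing one site per block. Then $Z_M$ counts the matchings of a configuration model whose vertices are the blocks. Take Poisson block sizes with mean $(2\lambda)^d$ and weights $\beta(2\lambda-\xi)$, where $\xi$ has density proportional to $x^{d-1}$ on $[0,2\lambda]$. In the variable $X=\lambda+V/\beta$, the large-$N$ form of (\ref{T}) is
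\[
e^{-\beta X}\ \stackrel d=\ e^{-\beta\lambda}+\sum_{i\,:\,\xi_i\leq2\lambda}e^{-\beta(\xi_i-X_i)}.
\]
This is the positive-temperature version of the truncated equation of \cite{Wa12,Sa15}. Our theorems are the analogue of this truncated regime: we count independent sets with bounded weights, and make no claim about common \emph{bases}.

\paragraph{Remark 2.}
Vontobel \cite{Vo13} proved that the Bethe entropy of the permanent is concave, and Straszak and Vishnoi \cite{SV17} obtained Bethe lower bounds for real stable models. Anari, Oveis Gharan and Vinzant \cite{AOV21} estimated the number of common bases of two rank-$r$ matroids within a factor $2^{O(r)}$ by convex programming. Randomized approximation schemes for that number have now been found \cite{Op26,CL26}. To our knowledge, no formula with error $e^{o(N)}$ was available for general matroids in random position. For matroid parity on worst-case instances, even finding the largest solution requires super-polynomially many independence queries \cite{JK82}.

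\paragraph{Remark 3.}
The proof borrows several ideas. Exchanging the two ends of an edge is the device behind the uniqueness proofs in \cite{Sa13,Sa15}, and it is applied to an invariant coupling of two solutions in \cite{Sh26}. The martingale in Section 3 comes from the theory of endogeny of Aldous and Bandyopadhyay \cite{AB05}. Computing moments conditionally on the iterates of an algorithm is due to Bolthausen \cite{Bo19}; see also \cite{DS19}. Lemma \ref{lm:basic}(ii) is a form of entropic independence \cite{AJKPV22}, and using a matroid together with its dual follows \cite{AOV21}. What is new is that (A2) alone makes all of these steps work, without any tree in the system itself.

\paragraph{}
Section 2 proves that the cavity equation has a unique solution and that its free energy is stable. Section 3 shows that belief propagation on the glued system follows the cavity equation and nearly converges in a bounded number of steps. In Section 4 we compute two moments of $Z$ given the messages, which proves Theorem \ref{th:main}. Section 5 treats matroids and the optimality of (A2).

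In Sections 2--4, $F$ is $K$-admissible and $K$ is, without loss of generality, a positive integer. The letter $C$ and the symbol $O(\cdot)$ refer to constants that depend only on $K$.

\section{The cavity equation $(N<\infty)$}

We use standard facts about exponential families with full support. The map $p$ is an analytic diffeomorphism from $\R^E$ onto $(0,1)^E$, the function $H$ is continuous on $[0,1]^E$, and at $p=p(u)$,
\[
H(p)=\psi(u)-u\cdot p,\qquad \nabla H(p)=-u,\qquad \nabla^2H(p)=-\Sigma_u^{-1}.
\]
Since $h'=-\ell^{-1}$, it follows that
\begin{equation}
\label{grad}
\nabla\Phi(p)\ =\ \tfrac12\left(v(u)-u\right)\ =\ v(u)-\tfrac12\,\ell^{-1}(p).
\end{equation}
Write $\KL$ for relative entropy, and set
\[
\Psi(u):=\psi(u)-\tfrac12\sum_{e\in E}\ln\left(1+e^{u_e+v_e(u)}\right).
\]

\begin{lemma}
\label{lm:basic}
The following hold.
\begin{itemize}
\item[(i)] $\Phi$ is concave, and for all $u\in\R^E$ and $x\in[0,1]^E$,
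\begin{equation}
\label{tangent}
\Phi(x)\ \leq\ \Psi(u)+\tfrac12\left(v(u)-u\right)\cdot x.
\end{equation}
For $x\in(0,1)^E$, equality holds if and only if $x=p(u)$.
\item[(ii)] Let $k\in\{1,2\}$, let $\gamma$ be a law on $(\{0,1\}^E)^k$, and let $\gamma_e$ be its marginal on $\{0,1\}^k$ at the site $e$. Then
\[
\KL\left(\gamma\,|\,\mu_u^{\otimes k}\right)\ \geq\ \tfrac12\sum_{e\in E}\KL\left(\gamma_e\,|\,b_{p_e(u)}^{\otimes k}\right).
\]
\item[(iii)] For $u,u'\in[-2K,2K]^E$, we have $\|v(u)-v(u')\|_2\leq C\|u-u'\|_2$.
\end{itemize}
\end{lemma}

\begin{proof}
The Hessian of $\Phi$ at $p=p(u)$ is $(2D_u)^{-1}-\Sigma_u^{-1}$, which is negative semi-definite by (A2). The identity $h(\ell(t))=\ln(1+e^t)-t\ell(t)$ gives equality in (\ref{tangent}) at $x=p$. By (\ref{grad}), the right-hand side of (\ref{tangent}) is then the tangent plane at $p$, and the inequality follows.

If equality held at a second point, $\Phi$ would be affine on a segment. By analyticity, it would be affine on the whole chord of the cube containing that segment. But $v$ is bounded, so (\ref{grad}) shows that the derivative along a chord diverges at its ends. This proves (i).

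For (ii), first take $k=1$ and let $x$ be the mean of $\gamma$. Then
\begin{align*}
\KL(\gamma|\mu_u)&\geq\psi(u)-u\cdot x-H(x)\ =\ H(p)+\nabla H(p)\cdot(x-p)-H(x)\\
&\geq\tfrac12\sum_e\left\{h(p_e)+h'(p_e)(x_e-p_e)-h(x_e)\right\}\ =\ \tfrac12\sum_e\KL(b_{x_e}|b_{p_e}),
\end{align*}
where the second inequality is the concavity of $\Phi$. Now let $k=2$ and $(\sigma,\sigma')\sim\gamma$. Use the chain rule, and apply the case $k=1$ to the law of $\sigma$ and to the conditional law of $\sigma'$ given $\sigma$. By convexity, the term involving the law of $\sigma'_e$ given $\sigma$ can only decrease, on average, if we condition on $\sigma_e$ alone. The chain rule at each site then yields (ii).

Finally, the Jacobian of $v$ is $D_u^{-1}\Sigma_u-I$. On $[-2K,2K]^E$, the diagonal entries of $D_u$ lie in $[\ell'(3K),1/4]$, so this matrix has norm at most $C$ by (A2).
\end{proof}

Applying (\ref{tangent}) to $(u,p(u'))$ and to $(u',p(u))$ and adding, we obtain
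\begin{equation}
\label{mono}
\big((u-u')-(v(u)-v(u'))\big)\cdot\big(p(u)-p(u')\big)\ \geq\ 0.
\end{equation}
This inequality will take the place of coordinate-wise monotonicity.

Call $\rho'$ a \emph{$\delta$-solution} if, for each side $s$, the Wasserstein-$1$ distance between $(T\rho')_s$ and $\rho'_s$ is at most $\delta$.

\begin{proposition}[Uniqueness and stability]
\label{pr:unique}
The operator $T$ has a unique fixed point $\rho$. Every $\delta$-solution $\rho'$ satisfies $|\cP(\rho')-\cP(\rho)|\leq C\delta N$.
\end{proposition}

\begin{proof}
The operator $T$ is weakly continuous on a compact convex set, so it has a fixed point $\rho$ by the Schauder-Tychonoff theorem. Let $\rho'$ be a $\delta$-solution, and let $\mathcal K$ be the compact convex set of families $\Gamma=(\Gamma_s)$ in which each $\Gamma_s$ couples $\rho_s$ and $\rho'_s$.

For $\Gamma\in\mathcal K$, take independent variables $W_f\sim\eta$ and $(V_f,V'_f)\sim\Gamma_{-s(f)}$, and put $U=W+V$ and $U'=W+V'$. Write $v=v(U)$ and $v'=v(U')$, and let $(T_2\Gamma)_s$ be the law of $(v_e,v'_e)$ for a uniform $e\in E_s$. Its marginals are $\rho_s$ and $(T\rho')_s$. Hence the set of elements of $\mathcal K$ within Wasserstein distance $\delta$ of $T_2\Gamma$, on each side, is non-empty. This set is also convex, and the resulting correspondence has a closed graph. By the Kakutani-Fan-Glicksberg theorem, we may choose $\Gamma\in\mathcal K$ within distance $\delta$ of $T_2\Gamma$.

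Let $S\geq0$ be the slack in (\ref{tangent}) at $u=U$ and $x=p(U')$. Comparing with the equality case $u=U'$, we find
\begin{equation}
\label{slack}
\Psi(U')-\Psi(U)+S\ =\ \tfrac12\sum_{e\in E}\big((v_e-v'_e)-(V_e-V'_e)\big)\,\ell(W_e+V'_e+v'_e).
\end{equation}
The pair $(v_e,v'_e)$ is independent of $(W_e,V_e,V'_e)$, and the summand is Lipschitz. Up to $O(\delta N)$, we may therefore compute the mean of the right-hand side as if $(v_e,v_e')\sim\Gamma_{s(e)}$. The summand changes sign when $(v_e,v'_e)$ and $(V_e,V'_e)$ are exchanged. Since $|E_s|=|E_{-s}|$, the total is then zero. Thus
\[
\EE\Psi(U')-\EE\Psi(U)+\EE S=O(\delta N),
\]
and the same holds with the roles of $U$ and $U'$ reversed.

Consequently, $|\EE\Psi(U')-\EE\Psi(U)|\leq C\delta N$ and $\EE S\leq C\delta N$. The same independence gives $\EE\Psi(U)=\cP(\rho)$ and $\EE\Psi(U')=\cP(\rho')+O(\delta N)$, which proves stability. When $\delta=0$, we get $S=0$ almost surely. By Lemma \ref{lm:basic}(i), $p(U)=p(U')$, so $V=V'$ and $\rho=\rho'$.
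\end{proof}

\section{Iterating the cavity equation $(N\to\infty)$}

From now until the last paragraph of Section 4, we work in the bipartite case. Fix a small $\eps>0$ with $1/\eps$ an integer, and set
\[
\tau:=\eps^2,\qquad\delta:=\sqrt\eps,\qquad G:=\tau\Z\cap[-K,K].
\]
The symbol $o(\cdot)$ refers to $N\to\infty$ with $K$ and $\eps$ fixed. It is uniform in $F$ and $\eta$, and is understood in probability for random quantities.

We first discretize the equation and add a little noise. For $t\in[-K,K]$, let $R(t)$ be a random rounding of $t$ to one of the two neighbouring points of $G$, with mean $t$. Every use of $R$ involves fresh randomness. The laws of $R(t)$ and $R(t')$ are at total variation distance at most $|t-t'|/\tau$.

A \emph{mark} is a pair $m=(\tilde w,\chi)$, where $\tilde w$ is an $\eta$-distributed weight rounded down to $G$, and $\chi$ is an independent Bernoulli variable with mean $1-\eps$. Let $\nu$ be the law of a mark. Define $\widetilde T$ as in (\ref{T}), but with $U_f=\tilde w_f+\chi_fV_f$ for \textsc{iid} marks, and with $R(v_e(U))$ in place of $v_e(U)$.

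By Brouwer's theorem, $\widetilde T$ has a fixed point $\tilde\rho$ supported on $G$. The modification moves each $U_f$ by $O(\delta)$ in $L^2$. So by Lemma \ref{lm:basic}(iii), $\tilde\rho$ is a $C\delta$-solution, and Proposition \ref{pr:unique} gives
\begin{equation}
\label{close}
\cP(\tilde\rho)=\cP(\rho)+O(\delta N).
\end{equation}

\paragraph{The ideal dynamics.}
We define a law $\Lambda_s$ on sequences in $G$, for each side $s$, by the following requirement. Take independent marks $m_f\sim\nu$ and \emph{input} sequences $(A_f^j)_{j\geq0}\sim\Lambda_{-s(f)}$. Define fields and \emph{outputs} by
\[
U^j_f:=\tilde w_f+\chi_fA_f^j,\qquad O^0_e\sim\tilde\rho_{s(e)}\ \textrm{ independently},\qquad O^{j+1}_e:=R(v_e(U^j)).
\]
Then $(O^j_e)_{j\geq 0}$, for a uniform $e\in E_s$, must have law $\Lambda_s$.

The outputs up to time $j+1$ depend only on the inputs up to time $j$, so this determines the finite-dimensional marginals of $\Lambda_\pm$ recursively and consistently. Every one-dimensional marginal of $\Lambda_s$ is $\tilde\rho_s$. The outputs at $e$ are independent of the mark and inputs at $e$. Let $\Gamma^r_s$ be the joint law of the coordinates $r$ and $r+1$ under $\Lambda_s$.

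\begin{proposition}[Approximate convergence]
\label{pr:converge}
There is an integer $r$, bounded in terms of $K$ and $\eps$ only, such that $\int|a-a'|\,d\Gamma^r_s(a,a')\leq C\delta$ for $s=\pm$.
\end{proposition}

\begin{proof}
We first show that, in the $\ell^1$ norm,
\begin{equation}
\label{variation}
\sum_{r\geq0}\left\|\Gamma_s^{r+1}-\Gamma_s^r\right\|\ \leq\ |G|.
\end{equation}
To this end, unfold the equation $\widetilde T\tilde\rho=\tilde\rho$ into an auxiliary tree. A node of side $s$ chooses a uniform site $e\in E_s$ and \textsc{iid} marks $(m_f)_{f\in E}$. It has one child of side $-s(f)$ for each $f\in E$. Its value is $R(v_e(U))$, where $U_f=\tilde w_f+\chi_fV_f$ and $V_f$ is the value of the child $f$.

Give the root side $s$, and give the nodes of generation $r$ independent values with laws $\tilde\rho_\pm$, according to their sides. Let $\alpha_r$ be the conditional law of the value at the root, given the sites and marks chosen in generations $0,\ldots,r-1$. Since $\tilde\rho$ is a fixed point, $(\alpha_r)$ is a martingale of probability vectors on $G$.

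Moreover, $\Gamma_s^r=\EE[\alpha_r\otimes\alpha_r]$. Indeed, both sides equal $\tilde\rho_s\otimes\tilde\rho_s$ for $r=0$, and both obey the same recursion: two copies of $\widetilde T$ with the same site and marks, and independent roundings. With $d_r=\alpha_{r+1}-\alpha_r$, we deduce that
\[
\left\|\Gamma_s^{r+1}-\Gamma_s^r\right\|=\sum_{a,a'\in G}\left|\EE[d_r(a)d_r(a')]\right|\leq|G|\sum_{a\in G}\EE\left[d_r(a)^2\right].
\]
Summing over $r$ gives (\ref{variation}), because $\sum_a\alpha_r(a)^2\leq1$.

Next, for measures $\Gamma,\Gamma'$ on $G^2$, let $J(\Gamma,\Gamma')$ be the integral of
\[
\big((a-a')-(o-o')\big)\big(\ell(\tilde w+a+o)-\ell(\tilde w+a'+o')\big)
\]
against $\Gamma(da,da')\,\Gamma'(do,do')$ and the law of $\tilde w$. The form $J$ is bilinear, bounded and antisymmetric.

Apply (\ref{mono}) to $U^r$ and $U^{r+1}$. Replace the cavity fields by their roundings $O^{r+1}$ and $O^{r+2}$, at a cost $O(\tau)$ per site, and take expectations. The sites with $\chi_e=1$ contribute the form $J$. A site with $\chi_e=0$ contributes at most $-\ell'(2K)(O_e^{r+1}-O_e^{r+2})^2$. Dividing by $N$, we obtain
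\[
\eps\,\ell'(2K)\sum_s\int(o-o')^2\,d\Gamma_s^{r+1}\ \leq\ (1-\eps)\sum_sJ(\Gamma^r_{-s},\Gamma_s^{r+1})+C\tau.
\]
By antisymmetry, $\sum_sJ(\Gamma^r_{-s},\Gamma^r_s)=0$. The right-hand side is therefore at most $C\sum_s\|\Gamma_s^{r+1}-\Gamma_s^r\|+C\tau$. By (\ref{variation}), this is at most $C\tau$ for some $r\leq2|G|/\tau$. As $\tau/\eps=\delta^2$, the Cauchy-Schwarz inequality gives the claim for $r+1$.
\end{proof}

\paragraph{The true dynamics.}
We now run the same iteration on the glued system. Each pair receives a mark $m_e=m_{\pi(e)}$, made of its rounded weight and an independent variable $\chi$. Start from independent messages $o_e^0\sim\tilde\rho_{s(e)}$, and set
\[
a^j_e:=o^j_{\pi(e)},\qquad u^j_e:=\tilde w_e+\chi_ea^j_e,\qquad o_e^{j+1}:=R(v_e(u^j)).
\]
The \emph{colour} of $e$ at time $j$ is
\[
c^j_e:=\left(s(e),\,m_e,\,o_e^{0..j},\,a_e^{0..j}\right),
\]
where $o^{0..j}$ stands for $(o^0,\ldots,o^j)$. In particular, $c_e^{-1}=(s(e),m_e)$. The \emph{conjugate} $\bar c$ of a colour $c$ is obtained by reversing the side and exchanging the two sequences. A pairing is \emph{compatible} with the colours if it sends each colour class to the conjugate class.

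Given $\pi$, the probability of observing specified colours $c^j$ and outputs $o^{j+1}$ vanishes if $\pi$ is not compatible, and otherwise does not depend on $\pi$. Therefore,
\begin{equation}
\label{uniform}
\textrm{given }c^j,\textrm{ or given }(c^j,o^{j+1}),\ \pi\textrm{ is a uniform compatible pairing.}
\end{equation}

\begin{proposition}[Density evolution]
\label{pr:evolution}
Fix $j\geq -1$. The array $(c^j_e)_{e\in E}$ can be coupled with the ideal array $(s(e),m_e,O_e^{0..j},A_e^{0..j})_{e\in E}$ so that they differ at $o(N)$ sites. The empirical law of $(m_e,o_e^{0..j},a_e^{0..j})_{e\in E_s}$ is within $o(1)$ of the corresponding marginal of $\nu\otimes\Lambda_s\otimes\Lambda_{-s}$.
\end{proposition}

\begin{proof}
We begin with two observations.

\emph{Concentration in the ideal dynamics.} The empirical law of $(m_e,O_e^{0..j+1},A_e^{0..j})_{e\in E_s}$ has as its mean the corresponding marginal of $\nu\otimes\Lambda_s\otimes\Lambda_{-s}$. We claim that it is within $o(1)$ of this mean.

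Given $y=(m_f,A_f^{0..j})_{f\in E}$, the frequency of any fixed value is an average of $N$ independent indicators, so it is within $o(1)$ of its conditional mean $g(y)$. If $y$ and $y'$ differ at $k$ sites, Lemma \ref{lm:basic}(iii) and the Cauchy-Schwarz inequality give
\[
|g(y)-g(y')|\leq C'\sqrt{k/N},
\]
where $C'$ depends on $K$, $\eps$ and $j$. The coordinates of $y$ are independent. Apply the bounded differences inequality to the Hamming distance from $\{g\leq\textrm{median}\}$, and to the distance from $\{g\geq\textrm{median}\}$. With probability $1-o(1)$, both distances are at most $N^{2/3}$. The claim follows.

\emph{Sampling without replacement.} Let $\alpha,\alpha'$ be laws on an alphabet of $k$ letters. A uniform arrangement of $n$ letters with empirical law $\alpha$ can be coupled with $n$ \textsc{iid} letters of law $\alpha'$, so that on average they differ in at most $n\|\alpha-\alpha'\|+\sqrt{kn}$ places. To see this, draw the \textsc{iid} sample, change as few letters as possible to obtain the empirical law $\alpha$, and apply the same uniform permutation to both words.

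We now construct the coupling by induction on $j$. The statement on empirical laws then follows from the first observation. The marks on $E_+$ are \textsc{iid}, and those on $E_-$ are a uniform rearrangement of them. So the case $j=-1$ follows from the second observation.

Suppose that the arrays have been coupled up to time $j$. If $j=-1$, take $o^0=O^0$. Otherwise, $\|u^j-U^j\|_2=o(\sqrt N)$, and Lemma \ref{lm:basic}(iii) gives $\|v(u^j)-v(U^j)\|_1=o(N)$. We can thus draw $o^{j+1}$ and $O^{j+1}$ so that they differ at $o(N)$ sites.

It remains to couple the new inputs. For a colour $c=(s,m,o^{0..j},a^{0..j})$ and $o,a\in G$, let $n(c)$ be the number of sites of colour $c$. Let $n(c;o)$ count those with $o_e^{j+1}=o$, and let $n(c;o,a)$ count those which also have $a_e^{j+1}=a$. Write $\Lambda_{-s}(\cdot\,|\,a^{0..j})$ for the conditional law of the next coordinate, chosen arbitrarily if undefined. The first observation and the coupling obtained so far give
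\[
n(\bar c;a)=n(c)\,\Lambda_{-s}(a\,|\,a^{0..j})+o(N).
\]
By (\ref{uniform}), given $(c^j,o^{j+1})$, the count $n(c;o,a)$ is hypergeometric with mean $n(c;o)n(\bar c;a)/n(c)$ and variance at most $N$. Hence
\begin{equation}
\label{table}
n(c;o,a)=n(c;o)\,\Lambda_{-s}(a\,|\,a^{0..j})+o(N).
\end{equation}
Condition further on all of these counts. Every array $a^{j+1}$ with these counts is produced by the same number of compatible pairings, namely the product of the $n(c;o,a)!$ over all $o$, $a$ and all colours $c$ of side $+$. So the restrictions of $a^{j+1}$ to the sets $\{e:c_e^j=c,\ o_e^{j+1}=o\}$ are independent uniform arrangements.

By (\ref{table}) and the second observation, $a^{j+1}$ agrees outside $o(N)$ sites with an array of conditionally independent variables with laws $\Lambda_{-s(e)}(\cdot\,|\,a_e^{0..j})$. In the ideal dynamics, given the past, the $A_e^{j+1}$ are independent with laws $\Lambda_{-s(e)}(\cdot\,|\,A_e^{0..j})$. These laws coincide outside $o(N)$ sites, which completes the induction.
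\end{proof}

\section{The free energy of the glued system}

Let $r$ be as in Proposition \ref{pr:converge}, and abbreviate
\[
c=c^{r+1},\quad u=u^r,\quad v=v(u),\quad p=p(u),\quad o=o^{r+1},\quad a=a^{r+1}.
\]
The number of possible colours is bounded in terms of $K$ and $\eps$. Define
\begin{align*}
x_e&:=\ell(\tilde w_e+o_e+a_e),\\
\cD&:=\sum_{e\in E}\big(|u_e-\tilde w_e-a_e|+|v_e-o_e|\big),\\
Q&:=\psi(u)-\tfrac12\sum_{e\in E}\ln\left(1+e^{\tilde w_e+o_e+a_e}\right).
\end{align*}
All of these are determined by the array of colours. The number $x_e$ depends only on the colour of $e$, and is the same for conjugate colours. Also,
\begin{equation}
\label{px}
\|p-x\|_1\ \leq\ \|\ell^{-1}(p)-\ell^{-1}(x)\|_1\ \leq\ \cD.
\end{equation}

For a suitable $C$, the event
\[
\cE:=\big\{\cD\leq C\delta N\ \textrm{ and }\ |Q-\cP(\rho)|\leq C\delta N\big\}
\]
has probability $1-o(1)$. Indeed, we have $|v_e-o_e|\leq\tau$ and
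\[
|u_e-\tilde w_e-a_e|\leq|a^r_e-a_e^{r+1}|+K(1-\chi_e),
\]
so Propositions \ref{pr:converge} and \ref{pr:evolution} control $\cD$. Next, $\psi$ is $1$-Lipschitz for $\|\cdot\|_1$, so Proposition \ref{pr:evolution} and the bounded differences inequality give $\psi(u)=\EE\psi(U^r)+o(N)$. Applying Proposition \ref{pr:evolution} to the sum in $Q$ as well, we get $Q=\cP(\tilde\rho)+O(\eps N)+o(N)$. It remains to use (\ref{close}).

Let $\widetilde Z$ be the partition function with weights $\tilde w$, so that $|\ln Z-\ln\widetilde Z|\leq\tau N$.

\begin{proposition}[Conditional moments]
\label{pr:moments}
There is $\theta=C\delta\ln(1/\delta)$ such that, on $\cE$ and for $N$ large enough,
\[
e^{Q-\theta N}\leq\EE[\widetilde Z\,|\,c]\leq e^{Q+\theta N},\qquad\EE[\widetilde Z^2\,|\,c]\leq e^{2Q+\theta N}.
\]
\end{proposition}

\begin{proof}
If $\sigma\circ\pi=\sigma$, then $a\cdot\sigma=o\cdot\sigma$, and therefore
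\[
u\cdot\sigma-\tfrac12\,\tilde w\cdot\sigma\ =\ \tfrac12\,(\tilde w+o+a)\cdot\sigma+O(\cD).
\]
Since $b_{\ell(t)}(\sigma_e)=e^{t\sigma_e}/(1+e^t)$, this gives $\widetilde Z=e^{Q+O(\cD)}\,Y$, where
\[
Y:=\sum_{\sigma\,:\ \sigma\circ\pi=\sigma}\mu_u(\sigma)\prod_{e\in E}b_{x_e}(\sigma_e)^{-1/2}.
\]

Let $k\in\{1,2\}$. The \emph{profile} of a $k$-tuple of configurations is the family $y=(y_i)$, indexed by the colours $i$ that occur, where $y_i$ is the empirical law of $(\sigma^1_e,\ldots,\sigma_e^k)$ over the $n(i)$ sites of colour $i$. Call $y$ \emph{balanced} if $y_i=y_{\bar\imath}$ for all $i$. The number of profiles is $e^{o(N)}$.

By (\ref{uniform}), the conditional probability that all $k$ configurations are $\pi$-invariant is zero unless $y$ is balanced. In that case it is a product of inverse multinomial coefficients, one for each pair of conjugate colours. It thus equals $\exp(-\frac12\sum_in(i)\Ent(y_i)+o(N))$. Writing $x_i$ for the value of $x$ on the colour $i$, we arrive at
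\begin{equation}
\label{moment}
\EE[Y^k|c]=e^{o(N)}\sum_{y\textrm{ balanced}}\mu_u^{\otimes k}(\textrm{profile}=y)\exp\Big(\tfrac12\sum_in(i)\KL\big(y_i\,|\,b_{x_i}^{\otimes k}\big)\Big).
\end{equation}

For the upper bounds, let $\gamma$ be $\mu_u^{\otimes k}$ conditioned on the profile being $y$. The average of $\gamma_e$ over the sites of colour $i$ is $y_i$. By Lemma \ref{lm:basic}(ii), then (\ref{px}), then convexity,
\begin{align*}
-\ln\mu_u^{\otimes k}(\textrm{profile}=y)\ =\ \KL(\gamma\,|\,\mu_u^{\otimes k})&\geq\tfrac12\sum_e\KL\big(\gamma_e\,|\,b_{p_e}^{\otimes k}\big)\\
&\geq\tfrac12\sum_e\KL\big(\gamma_e\,|\,b_{x_e}^{\otimes k}\big)-\cD\\
&\geq\tfrac12\sum_in(i)\KL\big(y_i\,|\,b_{x_i}^{\otimes k}\big)-\cD.
\end{align*}
The relative entropies cancel exactly against those in (\ref{moment}), and we are left with $\EE[Y^k|c]\leq e^{\cD+o(N)}$.

For the lower bound, (\ref{moment}) with $k=1$ gives $\EE[Y|c]\geq e^{o(N)}\mu_u(\mathcal B)$, where $\mathcal B$ is the set of configurations with a balanced profile. Let $\sigma(i)$ be the number of ones among the sites of colour $i$. Under $\mu_u$, its variance is at most $n(i)/2$ by (A2). Together with (\ref{px}), this shows that the $\mu_u$-mean of $\sum_i|\sigma(i)-\sigma(\bar\imath)|$ is at most $2\cD+o(N)$.

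Hence, with $\mu_u$-probability at least $1/2$, the configuration $\sigma$ lies within Hamming distance $\kappa N$ of $\mathcal B$, where $\kappa=C\delta\leq1$. One flip changes $\mu_u$ by a factor at most $e^{3K}$, and a ball of radius $\kappa N$ has at most $e^{2Nh(\kappa/2)}$ points. Therefore
\[
\mu_u(\mathcal B)\ \geq\ \tfrac12\exp\big(-3K\kappa N-2Nh(\kappa/2)\big),
\]
and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Existence and uniqueness were established in Proposition \ref{pr:unique}. We prove the estimates in the bipartite case first.

Suppose that two pairs are re-paired or re-weighted. The old and new values of $Z$ both lie between $Z^\circ$ and $(1+e^{3K})^2Z^\circ$, where $Z^\circ$ is the contribution of the configurations that vanish on the four sites involved. Revealing the pairs and their weights one at a time, we deduce from Azuma's inequality that
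\begin{equation}
\label{azuma}
\PP\big(|\ln Z-\EE\ln Z|\geq tN\big)\ \leq\ 2e^{-t^2N/C}\qquad(t>0).
\end{equation}
On the other hand, Proposition \ref{pr:moments} and the Markov and Paley-Zygmund inequalities give, on $\cE$,
\[
\PP\big(\widetilde Z\leq2e^{Q+\theta N}\,\big|\,c\big)\geq\tfrac12,\qquad
\PP\big(\widetilde Z\geq\tfrac12e^{Q-\theta N}\,\big|\,c\big)\geq\tfrac14e^{-3\theta N}.
\]
Since $\PP(\cE)\to1$, comparison with (\ref{azuma}) forces $|\EE\ln Z-\cP(\rho)|\leq C\sqrt\theta N$ for large $N$. Using (\ref{azuma}) again, $\EE|\ln Z-\cP(\rho)|\leq C\sqrt\theta N$.

We turn to $B$, in which replacing $w$ by $\tilde w$ costs at most $\tau N$. Note that $\Psi(u)=Q+O(\cD)$ and $\|(v-u+\tilde w)-(o-a)\|_1\leq\cD$. If $x'\circ\pi=x'$, then $(o-a)\cdot x'=0$, so (\ref{tangent}) gives
\[
\Phi(x')+\tfrac12\,\tilde w\cdot x'\ \leq\ \Psi(u)+\tfrac12(v-u+\tilde w)\cdot x'\ \leq\ Q+C\cD.
\]
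Conversely, $x\circ\pi=x$, and by (\ref{grad}) each coordinate of $\nabla\Phi$ is bounded by $C$ on the segment from $p$ to $x$. Using (\ref{px}) and the equality case of (\ref{tangent}),
\[
\Phi(x)+\tfrac12\,\tilde w\cdot x\ \geq\ \Psi(u)+\tfrac12(v-u+\tilde w)\cdot p-C\cD\ \geq\ Q-C\cD.
\]
Thus $B=\cP(\rho)+O(\delta N)$ on $\cE$. Both $B$ and $\cP(\rho)$ are always within $CN$ of $F(0)$, so $\EE|B-\cP(\rho)|\leq C\delta N$ for large $N$. All these bounds are uniform in $F$ and $\eta$. Letting $\eps\to0$ settles the bipartite case.

In the non-bipartite case, orient each pair by an independent fair coin. This produces a uniform split of $E$ into two halves $E_\pm$, and given the split, $\pi$ follows the bipartite model. Let $\rho$ solve the non-bipartite equation and let $U$ be the associated field. Then $\rho$ is the average over $e\in E$ of the laws of $v_e(U)$. The bipartite operator maps $(\rho,\rho)$ to the averages of these same laws over $E_+$ and over $E_-$. At each point, the distribution function of either average has the correct mean, and variance $O(1/N)$ over the choice of the split. Hence $(\rho,\rho)$ is a $\delta'$-solution to the bipartite equation, with $\EE\delta'\leq C/\sqrt N$. Its bipartite free energy (\ref{P}) is $\cP(\rho)$. Proposition \ref{pr:unique} and the bipartite case, applied conditionally on the split, conclude the proof.
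\end{proof}

\section{Matroids $(q\to0)$ and the constant $2$}

Condition (A2) follows from a log-concavity property of generating polynomials.

\begin{lemma}
\label{lm:logconcave}
Suppose that the polynomials
\[
g(z)=\sum_\sigma e^{F(\sigma)}\prod_ez_e^{\sigma_e}\qquad\textrm{and}\qquad g^*(z)=\sum_\sigma e^{F(\sigma)}\prod_ez_e^{1-\sigma_e}
\]
are both log-concave on $(0,\infty)^E$. Then (A2) holds.
\end{lemma}

\begin{proof}
At the point $z_e=e^{u_e}$, the matrix $(z_ez_f\,\partial_e\partial_f\ln g)_{e,f}$ equals $\Sigma_u-\diag(p)$. Hence $\Sigma_u\preceq\diag(p)$. In the same way, the log-concavity of $g^*$ gives $\Sigma_u\preceq\diag(1-p)$. Inverting and averaging,
\[
\Sigma_u^{-1}\ \succeq\ \tfrac12\diag\Big(\frac1p+\frac1{1-p}\Big)\ =\ (2D_u)^{-1}.\qedhere
\]
\end{proof}

For example, let $L$ be a symmetric matrix with spectrum in $[e^{-K},e^K]$, and let $e^{F(\sigma)}$ be its principal minor indexed by $\sigma$. Then $g(z)=\det L\cdot\det(L^{-1}+\diag z)$ and $g^*(z)=\det(L+\diag z)$ are log-concave, and (A1) follows by taking Schur complements. So Theorem \ref{th:main} covers products of two such determinantal measures in random relative position.

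\begin{proof}[Proof of Theorem \ref{th:matroid}]
Br\"and\'en and Huh \cite[Theorems 4.10 and 2.30]{BH20} proved that, for every matroid and every $0<q\leq1$, the polynomial
\[
\sum_{\sigma\subseteq E}q^{-\rk\sigma}\,z_0^{|E|-|\sigma|}\prod_{e\in\sigma}z_e
\]
is Lorentzian, and hence log-concave on the positive orthant. Setting $z_0=1$ and rescaling the variables shows that $g$ is log-concave for $F=F_q$. The rank function of the dual matroid satisfies $\rk^*(E\setminus\sigma)=|E\setminus\sigma|-\rk E+\rk\sigma$, so the same result for the dual shows that $g^*$ is log-concave. By Lemma \ref{lm:logconcave}, (A2) holds. Condition (A1) is clear, so $F_q$ is $K_q$-admissible. Let $Z_q$ and $B_q$ be the corresponding quantities.

Any union of pairs $\sigma$ can be made independent by deleting at most $|\sigma|-\rk\sigma$ pairs: delete those that are not contained in a fixed basis of $\sigma$. The set $\sigma$ is determined by the remaining pairs and the deleted ones. Therefore
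\begin{equation}
\label{soft}
Z_M\ \leq\ Z_q\ \leq\ Z_M\,(1+qe^K)^N,
\end{equation}
and the first estimate follows from Theorem \ref{th:main}.

For the second, note that $0\leq B_M\leq B_q$. Let $x$ attain $B_q$, and let $\sigma$ be a random set whose law attains $H(x)$. Since $B_q\geq0$, we have
\[
\EE[|\sigma|-\rk\sigma]\leq\alpha N,\qquad\textrm{where }\alpha:=\frac{2\ln2+K}{\ln(1/q)}.
\]
Take $q$ small enough that $\alpha\leq1/2$. Choose a basis of $\sigma$ by a fixed rule, let $y\leq x$ be its mean, and put $x'_e=\min(y_e,y_{\pi(e)})$. Keep each element $e$ of this basis independently with probability $x'_e/y_e$. The result is a random independent set $\sigma'\subseteq\sigma$ with mean $x'=x'\circ\pi$, and $\|x-x'\|_1\leq2\alpha N$.

By subadditivity of entropy and concavity of $h$,
\[
\Ent(\sigma)-\Ent(\sigma')\ \leq\ \sum_eh(x_e-x'_e)\ \leq\ 2Nh(\alpha).
\]
Since also $|h(x_e)-h(x'_e)|\leq h(x_e-x_e')$, we obtain $B_q\leq B_M+(3h(\alpha)+K\alpha)N$. Combining this with (\ref{soft}) and Theorem \ref{th:main},
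\[
\frac1N\,\EE|\ln Z_M-B_M|\ \leq\ qe^K+\omega_{K_q}(N)+3h(\alpha)+K\alpha.
\]
Let $N\to\infty$, and then $q\to0$.
\end{proof}

Write $I_k(M)$ for the number of independent sets of size $k$, and call $M$ \emph{transitive} if its automorphism group acts transitively on its ground set. Examples include the graphic matroids of discrete tori, projective geometries, and the matroids of cyclic codes.

\begin{corollary}
\label{co:transitive}
Let all the weights be zero. In the non-bipartite case with $M$ transitive,
\[
\ln Z_M=\max_{0\leq k\leq N}\left\{\ln I_{2k}(M)-Nh(k/N)\right\}+o(N).
\]
In the bipartite case with $M=M_+\oplus M_-$ and $M_\pm$ transitive,
\[
\ln Z_M=\max_{0\leq k\leq N}\left\{\ln I_k(M_+)+\ln I_k(M_-)-Nh(k/N)\right\}+o(N).
\]
Both estimates hold in probability, uniformly over such matroids.
\end{corollary}

\begin{proof}
A given set of $2k$ sites, with $k$ on each side in the bipartite case, is a union of pairs with probability $\binom Nk/\binom{2N}{2k}$ or $1/\binom Nk$, respectively. Both are $e^{-Nh(k/N)+O(\ln N)}$, so the upper bounds follow from Markov's inequality. By transitivity, a uniform independent set with these cardinalities has constant mean $x\equiv k/N$. Hence $B_M$ is at least the stated maximum, and Theorem \ref{th:matroid} gives the lower bounds.
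\end{proof}

We finish by showing that (A2) is the best hypothesis of its kind.

\begin{proposition}
\label{pr:sharp}
For every $\kappa>2$, there are systems satisfying (A1) with $K=2$, and $\Sigma_u\preceq\kappa D_u$ for all $u$, whose cavity equation has a solution $\rho$ with $\liminf_{N\to\infty}(\ln Z-\cP(\rho))/N>0$.
\end{proposition}

\begin{proof}
Let $\beta=1-1/\kappa\in(1/2,1)$ and $n=2N$. Take zero weights, write $\zeta_e=2\sigma_e-1$, and set $F(\sigma)=\frac\beta{2n}(\sum_e\zeta_e)^2$. Then (A1) holds with $K=2$.

Under $\mu_u$, the $\zeta_e$ are conditionally independent with means $m_e=\tanh(t+u_e/2)$, given a real variable $t$ whose density is proportional to
\[
e^{-nt^2/(2\beta)}\prod_e\cosh(t+u_e/2).
\]
The second derivative of the logarithm of this density is at most $-n(1-\beta)/\beta$. For $a\in\R^E$, the Poincar\'e inequality for strongly log-concave laws and the Cauchy-Schwarz inequality give
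\[
\Var(a\cdot m)\leq\frac{\beta}{n(1-\beta)}\,\EE\Big[\Big(\sum_ea_e(1-m_e^2)\Big)^2\Big]\leq\frac\beta{1-\beta}\sum_ea_e^2\,\EE[1-m_e^2].
\]
Adding the mean conditional variance $\sum_ea_e^2\,\EE[1-m_e^2]$, and using $\EE[1-m_e^2]\leq\Var(\zeta_e)$, we obtain $\Sigma_u\preceq\kappa D_u$.

By symmetry $v(0)=0$, so the Dirac mass at $0$ solves the cavity equation. Since $\beta<1$, its free energy is $\psi(0)-N\ln2=N\ln2+o(N)$. However, $Z$ is the partition function of the Curie-Weiss model on $N$ spins at inverse temperature $2\beta>1$. Thus
\[
\frac{\ln Z}{N}\ \xrightarrow[N\to\infty]{}\ \max_{|t|\leq1}\Big\{\beta t^2+h\Big(\frac{1+t}2\Big)\Big\}\ >\ \ln2.\qedhere
\]
\end{proof}

\end{document}
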